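\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide,hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{thm*}{Theorem}
\numberwithin{equation}{section}

\def\Q{\mathbb Q}
\def\X{\mathbb X}
\def\gl{\mathfrak{gl}}
\def\HH{\mathrm{HH}}
\def\END{\mathrm{END}}
\def\Ext{\mathrm{Ext}}
\def\Der{\mathrm{Der}}
\def\Sym{\mathrm{Sym}}
\def\mc{\mathcal}

\title{A comparison of symmetric and triply graded knot homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the symmetric $\gl_N$ homologies and the $\gl_0$ homology of a knot are determined by its triply graded homology, which proves a conjecture of Marino.
\end{abstract}

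\setcounter{tocdepth}{2} \tableofcontents

\section{Introduction}

The triply graded homology of Khovanov and Rozansky can be computed from the Hochschild homology of Rouquier complexes \cite{Kho}. Cautis \cite{Cau} observed that contraction with the vector field $\sum_i x_i^N\partial/\partial x_i$ is a second differential on this Hochschild homology. The resulting theory was constructed with foams by Robert and Wagner \cite{RWsym}, who called it \emph{symmetric $\gl_N$ homology}, and by annular evaluation in \cite{QRS}. Its colored version categorifies the invariants attached to symmetric powers of the vector representation, including the colored Jones polynomial, by finite-dimensional spaces. The differential for $N=2$ also underlies the root of unity link homology of \cite{QS}.

In particular, the theory for $N=1$ is already nontrivial. Robert and Wagner \cite{RWalex} extracted from it a \emph{$\gl_0$ homology} of knots, which categorifies the Alexander polynomial. Beliakova, Putyra, Robert and Wagner \cite{BPRW} used it to relate triply graded homology to knot Floer homology, as predicted in \cite{DGR}.

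Each of these theories is the limit of a spectral sequence starting at triply graded homology \cite{Cau,RWsym,RWalex}. To our knowledge, the differentials of these spectral sequences have not been determined for any $N$. On the basis of computer calculations, Marino \cite{Mar} conjectured that the symmetric $\gl_1$ homology of a knot always has the same total dimension as its reduced triply graded homology.

In this note we determine all of the differentials for knots. Coefficients are rational, and $\overline H(K)$ denotes reduced triply graded homology.

\begin{thm*}
Let $K$ be a knot. After collapsing the three gradings to two, the following hold.
\begin{enumerate}
\item The $\gl_0$ homology of $K$ is isomorphic to $\overline H(K)$.
\item For $N\geq1$, the symmetric $\gl_N$ homology of $K$ is isomorphic to $\overline H(K)\otimes\Q[x]/(x^N)$.
\item For every color, the symmetric $\gl_N$ homology of $K$ is a derived base change of its colored triply graded complex. For $N=1$ it is the reduced colored triply graded homology.
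\end{enumerate}
\end{thm*}

The precise statement, which includes the equivariant theories, is Theorem \ref{main}. Marino's conjecture is the case $N=1$ of the second item. By the first item, of the two consecutive spectral sequences that lead from triply graded homology to knot Floer homology in \cite{BPRW}, the first always degenerates.

One ingredient comes from the braid group action of Qi, Sussan and Yonezawa \cite{QSY}, which builds on \cite{KRWitt}. There a derivation $x\mapsto x^2$ is lifted to the bimodules in the braiding complexes. Complexes carrying this operator are then compared by maps that become homotopy equivalences once the operator is forgotten. We use such lifts to study the class of a derivation in Hochschild cohomology. The lifts show that the class of a symmetric derivation passes through each bimodule. A derivation acting on a single strand need not lift. Nevertheless, we show that its class passes through the whole complex, by an isomorphism whose leading term is the identity. On a knot, all the summands of Cautis's differential can therefore be moved to one point, where the calculation is elementary.

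That Hochschild classes move along strands \emph{up to homotopy} is familiar, since triply graded homology is a module over the homology of an unlink (see \cite{Hog}). This controls the first differential only. We control the others by an obstruction argument modelled on the one used by Gorsky and Hogancamp for $y$-ifications \cite{GH}.

\section{Some operators on Hochschild homology}\label{secops}

In this section $R=\Q[z_1,\dots,z_m]$ is a positively graded polynomial ring. Bimodules are graded, and are finitely generated and free on each side. We write $z_j$ and $z_j'$ for the left and right actions. Brackets are supercommutators.

\subsection{Contractions}

The Hochschild homology $\HH(M)=\bigoplus_j\HH_j(M)$ is the homology of the Koszul complex
\begin{equation}\label{koszul}
\Big(M\otimes\Lambda[dz_1,\dots,dz_m],\ \ \sum_j(z_j'-z_j)\theta_j\Big).
\end{equation}
Here $\deg dz_j=\deg z_j$, and $\theta_j$ is contraction with $\partial/\partial z_j$. The two actions of $R$ agree on $\HH(M)$. A derivation $D\in\Der(R)$ acts on $\HH(M)$ by
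\[
\iota_D=\sum_jD(z_j)\theta_j .
\]

Suppose that $g\in R$ acts in the same way on both sides of $M$. Write $g(z')-g(z)=\sum_jg_j\,(z_j'-z_j)$, and let $\omega_g$ be multiplication by $\sum_jg_j\,dz_j$. This anticommutes with the differential of \eqref{koszul}, so it acts on $\HH(M)$, naturally in $M$. Since $g_j(z,z)=\partial g/\partial z_j$, on homology we have
\begin{equation}\label{cartan}
[\iota_D,\omega_g]=D(g),\qquad [\iota_D,\iota_{D'}]=0,\qquad[\omega_g,\omega_{g'}]=0 .
\end{equation}

Let $\mc D$ be the derived category of graded bimodules. It is monoidal with unit $R$, and for our bimodules the derived tensor product is the ordinary one. A class in $\Ext^a(M,M')$ induces maps $\HH_j(M)\to\HH_{j-a}(M')$. The graded endomorphism ring of the unit is
\[
E=\Ext^*(R,R)=\Lambda_R^*\Der(R).
\]
An element $e\in E$ gives classes $\lambda_M(e)=e\otimes1_M$ and $\rho_M(e)=1_M\otimes e$ in $\Ext^*(M,M)$. By the interchange law, these supercommute with all $\Ext$ classes between bimodules.

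A \emph{lift} of $D$ to $M$ is a linear map $\nabla\colon M\to M$ such that
\[
\nabla(rmr')=D(r)mr'+r\nabla(m)r'+rmD(r').
\]

\begin{lem}\label{lift}
Let $D\in\Der(R)\subset E$.
\begin{enumerate}
\item Both $\lambda_M(D)$ and $\rho_M(D)$ act on $\HH(M)$ as $\iota_D$.
\item If $D$ has a lift to $M$, then $\lambda_M(D)=\rho_M(D)$.
\end{enumerate}
\end{lem}

\begin{proof}
The class $D$ is represented by the self-extension $R_D=R[\epsilon]/(\epsilon^2)$ of $R$, on which $r$ acts from the left by $r$ and from the right by $r+\epsilon D(r)$. Both $R_D\otimes_RM$ and $M\otimes_RR_D$ are identified with $M\oplus\epsilon M$. In the first, the left action is deformed to $rm-\epsilon D(r)m$. In the second, the right action is deformed to $mr+\epsilon mD(r)$.

By \eqref{koszul}, the two connecting maps are $\sum_j D(z_j)\theta_j$, with $D(z_j)$ acting on the left and on the right respectively. They agree on homology, which proves the first item. If $\nabla$ is a lift, then $1+\epsilon\nabla\colon R_D\otimes_RM\to M\otimes_RR_D$ is an isomorphism of extensions.
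\end{proof}

\subsection{Complexes with operators}

For a bounded complex $(F,d)$ of bimodules, set
\[
\END^{a,t}(F)=\bigoplus_i\Ext^a(F^i,F^{i+t}).
\]
Give this summand the parity of $a+t$. Then $\END(F)$ is a dg algebra under composition, with differential $[d,-]$. It acts on the complex $\HH(F)$ obtained by applying $\HH$ to each term.

Odd operators such as $\lambda(D)$, $\rho(D)$, $\iota_D$ and $\omega_g$ act on the $i$th term with the sign $(-1)^i$. With this convention, $\lambda$ and $\rho$ are ring homomorphisms from $E$ to the supercenter of $\END(F)$.

We call $F$ \emph{invertible} if it has a tensor inverse in the homotopy category of bounded complexes of bimodules.

\begin{lem}\label{rigid}
If $F$ is invertible, then $\lambda$ and $\rho$ both induce isomorphisms from $E$ to the homology of $\END(F)$. In particular this homology vanishes for $t\neq0$.
\end{lem}

\begin{proof}
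The homology of $\END(F)$ is the graded endomorphism ring of $F$ in the homotopy category of bounded complexes over the additive category $\mc D$. The functors $-\otimes F$ and $F\otimes-$ are autoequivalences of this category which send $R$ to $F$. On endomorphisms they induce $\lambda$ and $\rho$.
\end{proof}

\begin{lem}\label{conjugate}
Let $F$ be invertible. Let $\alpha,\alpha'\in\END^{1,0}(F)$ be homologous cycles with $\alpha^2=\alpha'^2=0$. Then there is an invertible element
\[
U=1+Z_1+Z_2+\cdots,\qquad Z_r\in\END^{r,-r}(F),
\]
such that $(d+\alpha)U=U(d+\alpha')$. If $\alpha$ and $\alpha'$ have internal degree $e$, then $Z_r$ can be chosen of internal degree $re$.
\end{lem}

\begin{proof}
Put $Z_0=1$. The required identity is the system
\begin{equation}\label{recursion}
[d,Z_r]=Z_{r-1}\alpha'-\alpha Z_{r-1},\qquad r\geq1 .
\end{equation}
The equation for $r=1$ is solvable by assumption. Let $r\geq2$, and suppose that the earlier equations have been solved. The differential of the right side of \eqref{recursion} is
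\[
(Z_{r-2}\alpha'-\alpha Z_{r-2})\alpha'+\alpha(Z_{r-2}\alpha'-\alpha Z_{r-2})=0 .
\]
The right side is thus a cycle with $t=1-r\neq0$, so it is a boundary by Lemma \ref{rigid}. All choices can be made homogeneous. Since $F$ is bounded, the sum defining $U$ is finite and $U-1$ is nilpotent.
\end{proof}

The element $U$ plays the role that isomorphisms in the relative homotopy category play in \cite{QSY}. Its leading term is the identity of the underlying complex, but the identity itself does not intertwine $\alpha$ and $\alpha'$.

\section{Symmetric homology}

\subsection{The complexes}\label{seccomplexes}

Fix a color $k\geq1$ and a braid $\beta$ on $n$ strands. Let $\X_1,\dots,\X_n$ be alphabets of $k$ variables each, all of degree $2$, and put
\[
R=\Sym[\X_1]\otimes\cdots\otimes\Sym[\X_n],\qquad S=\Sym[\X_1]\subset R .
\]
As coordinates on $R$ we take the power sums $z_{i,b}=\sum_{x\in\X_i}x^b$ for $1\leq b\leq k$. Let $p_a$ be the $a$th power sum of all $nk$ variables.

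A \emph{singular Bott--Samelson bimodule} is an iterated tensor product of rings of partially symmetric polynomials in these variables, taken over partially symmetric subrings. Each $p_a$ acts in the same way on its two sides, and we write $\omega_a=\omega_{p_a}$.

Let $F$ be the Rickard complex of $\beta$ with every strand colored by $k$. We use two standard facts about it (see \cite{Ras,GH} for $k=1$ and \cite{HRW} in general).
\begin{enumerate}
\item[(F1)] The complex $F$ is bounded and invertible. Its terms are sums of shifts of singular Bott--Samelson bimodules.
\item[(F2)] Let $w$ be the automorphism of $R$ that permutes the alphabets according to $\beta$. For $r\in R$, right multiplication by $r$ on $F$ is homotopic to left multiplication by $w(r)$.
\end{enumerate}
When $k=1$ we write $R=\Q[x_1,\dots,x_n]$ and $B_i=R\otimes_{R^{s_i}}R$. Then $F$ is the Rouquier complex. It is a tensor product of two-term complexes given by the multiplication $B_i\to R$, or by the map $R\to B_i$ sending $1$ to $x_i\otimes1-1\otimes x_{i+1}$.

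Put $C=\HH(F)$. The homology of $(C,d)$ is the colored triply graded homology of the closure of $\beta$. We suppress overall grading shifts throughout.

\begin{lem}\label{clifford}
Let $\overline C=\bigcap_{b=1}^k\ker\theta_{1,b}\subset C$. As a complex of $R$-modules,
\[
C=\Lambda[\omega_1,\dots,\omega_k]\otimes\overline C,
\]
and $\theta_{1,b}$ acts as $\partial/\partial\omega_b$. The same decomposition holds for the Hochschild homology of any singular Bott--Samelson bimodule.
\end{lem}

\begin{proof}
For $a\leq k$ we have $p_a=\sum_iz_{i,a}$. By \eqref{cartan}, $[\theta_{1,b},\omega_a]$ is $1$ if $a=b$ and $0$ otherwise. These operators are $R$-linear and anticommute with $d$. They define an action of a split Clifford algebra, and every module over this matrix algebra has the stated form.
\end{proof}

The \emph{reduced} triply graded homology of a knot $K$, presented as the closure of $\beta$, is obtained by removing the odd and the even generators at the base point:
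\[
\overline H(K,k)=H(\overline C\otimes_S^{\mathbf L}\Q),\qquad \overline H(K)=\overline H(K,1).
\]

For a polynomial $f$ in one variable, define derivations of $R$ and their contractions by
\[
D_f^{(i)}=\sum_{x\in\X_i}f(x)\frac{\partial}{\partial x},\qquad D_f=\sum_{i=1}^nD_f^{(i)},\qquad d_f^{(i)}=\iota_{D_f^{(i)}},\qquad d_f=\iota_{D_f}.
\]
We take either $\Bbbk=\Q$ and $f=x^N$, or $\Bbbk=\Q[a_1,\dots,a_N]$ and $f=x^N+a_1x^{N-1}+\dots+a_N$ with $\deg a_j=2j$. In the second case we extend scalars to $\Bbbk$. This is a flat extension, so the results of Section \ref{secops} continue to hold.

\begin{defn}\label{defsym}
For $N\geq1$, the \emph{symmetric homology} of $\beta$ is
\[
H_f(\beta,k)=H(C\otimes\Bbbk,\ d+d_f).
\]
It is bigraded. An element of internal degree $i$, Hochschild degree $j$ and cohomological degree $h$ is given the bidegree
\begin{equation}\label{grading}
\big(i+(2N-2)j,\ h-j\big).
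\end{equation}
\end{defn}

This is the definition of \cite{Cau}. Robert and Wagner prove that, for a singular Bott--Samelson bimodule $B$, the complex $(\HH(B)\otimes\Bbbk,d_f)$ is exact in positive degrees, and that its zeroth homology is naturally their state space of the closed web \cite{RWsym}. Thus $H_f$ is their symmetric $\gl_N$ homology, in its non-equivariant or its equivariant form.

Now let $k=1$, and let $B=B_{i_1}\otimes_R\cdots\otimes_RB_{i_\ell}$. The $\gl_1$ state space is
\[
\mc S_1(B)=\HH_0(B)/d_x\HH_1(B).
\]

\begin{defn}[\cite{RWalex}]
The $\gl_0$ state space is $\mc S_0(B)=x_1^{n-1}\mc S_1(B)$. The \emph{$\gl_0$ homology} $H_{\gl_0}(K)$ of a knot is the homology of $\mc S_0(F)$.
\end{defn}

\subsection{A resolution}

We need a description of $\mc S_0$ by Hochschild homology. One is given in \cite{RWalex}, and we prove here the form that we will use. Keep $k=1$ and $B$ as above, and put
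\[
M=\HH(B),\qquad\overline M=\ker\theta_1\subset M .
\]
The $R$-module $M$ is free of finite rank \cite{Ras,WW}, and hence so is its summand $\overline M$. In this subsection we halve all degrees. Note that $d_1=\sum_i\theta_i$ and $d_x=\sum_ix_i\theta_i$. We set
\[
A_1=M_0/d_xM_1=\mc S_1(B),\qquad A_0=M_0/(x_1M_0+d_1\overline M_1).
\]
Both are graded quotients of the commutative ring $B$.

\begin{lem}\label{gorenstein}
The complexes $(M,d_x)$ and $(\overline M/x_1\overline M,d_1)$ are resolutions of $A_1$ and $A_0$. The ring $A_1$ is Artinian Gorenstein with socle in degree $\ell$. The ring $A_0$ is either zero or Artinian Gorenstein with socle in degree $\ell-n+1$.
\end{lem}

\begin{proof}
By \eqref{cartan} we have $[d_x,\omega_a]=ap_a$, so the first complex has finite-dimensional homology. For $a\geq2$ we have $[\theta_1,\omega_a]=ax_1^{a-1}$. Hence $\omega_a$ preserves the kernel of $\theta_1$ on $M/x_1M$, which is $\overline M/x_1\overline M$ by Lemma \ref{clifford}. As $[d_1,\omega_a]=ap_{a-1}$, the second complex also has finite-dimensional homology.

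The first complex has length $n$ and is free over $R$. The second is free over $R/(x_1)$, and it has length $n-1$ because $\omega_1$ embeds $\overline M_n$ in $M_{n+1}=0$. The acyclicity lemma of Peskine and Szpiro (see \cite{BH}) shows that both are exact in positive degrees.

The ring $B$ is obtained from $R$ by $\ell$ monic quadratic extensions. It therefore has a Frobenius trace $B\to R$ of degree $-\ell$. Multiplying in the dg algebra \eqref{koszul} and applying this trace to the coefficient of $dx_1\cdots dx_n$ gives a perfect pairing of complexes. Since the homology is free, we obtain perfect pairings
\[
\langle\ ,\ \rangle\colon M_j\times M_{n-j}\to R .
\]
Each $\theta_i$ is a derivation of the algebra $M$, and is therefore self-adjoint up to sign. So $(M,d_x)$ is isomorphic to its $R$-dual, $M_0$-linearly. If each $dx_i$ has degree $1$, then $d_x$ has degree $0$ and the pairing has degree $-\ell-n$. Writing $A_1^*$ for the graded dual, we get
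\[
A_1(\ell+n)\cong\Ext^n_R(A_1,R)\cong A_1^*(n).
\]
This proves the claim about $A_1$.

Next, $M=\overline M\oplus\omega_1\overline M$. Both summands are isotropic, because $\overline M$ is a subalgebra with $\overline M_n=0$ and because $\omega_1^2=0$. Hence $\langle\omega_1a,b\rangle$ is a perfect pairing $\overline M_j\times\overline M_{n-1-j}\to R$. The derivation $d_1$ is self-adjoint up to sign for this pairing, again since $\overline M_n=0$. If each $dx_i$ now has degree $0$, then $d_1$ has degree $0$ and the pairing has degree $-\ell$. Reducing modulo $x_1$, the same argument gives $A_0(\ell)\cong A_0^*(n-1)$.
\end{proof}

\begin{lem}\label{annihilate}
The element $x_1^{n-1}$ sends $x_1M_0+d_1\overline M_1$ into $d_xM_1$.
\end{lem}

\begin{proof}
Consider the map $M_1\to M_0\otimes_R\Omega^1_R$ which sends $\eta$ to $\sum_l\theta_l(\eta)\,dx_l$. Over the fraction field of $R$, the bimodule $B$ is a sum of copies of $R$ twisted by permutations, and only the untwisted copies have Hochschild homology. So the map is generically an isomorphism. It is injective because $M_1$ is free, and we regard it as an inclusion. The submodule $M_1$ contains $\omega_aM_0=M_0\,dp_a$ for all $a$. Hence it contains $c\sum_lg(x_l)\,dx_l$ for all $c\in M_0$ and $g\in R[t]$.

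We claim that the operator $X\big(\sum c_l\,dx_l\big)=\sum x_lc_l\,dx_l$ preserves $M_1$. Since $M_1$ is free, it suffices to check this after localizing at a height one prime $\mathfrak p$. Choose $i\neq j$ such that no difference of two variables other than $\pm(x_i-x_j)$ lies in $\mathfrak p$. (For $n=1$ there is nothing to prove.) Taking $g(t)=\prod_{m\neq l}(t-x_m)$ shows that $(M_1)_{\mathfrak p}$ contains $M_0\,(x_l-x_i)\,dx_l$ for every $l$. Therefore it contains $X\eta-x_i\eta$ for all $\eta\in M_1$, which proves the claim.

Write $\pi(t)=\prod_{i\geq2}(t-x_i)=\pi(0)+t\,h(t)$. An element $\eta\in\overline M_1$ has no $dx_1$ component, so $\pi(X)\eta=0$. Applying $d_1$, and using $d_1X=d_x$, we find that
\[
\pi(0)\,d_1\eta=-d_x\big(h(X)\eta\big)\in d_xM_1 .
\]
Every $p_a$ with $a\geq1$ vanishes in $A_1$, so $(t-x_1)\pi(t)=t^n$ in $A_1[t]$. It follows that $\pi(0)=x_1^{n-1}$ and $x_1^n=0$ in $A_1$. The lemma follows.
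\end{proof}

\begin{prop}\label{resolution}
Multiplication by $x_1^{n-1}$ is an isomorphism $A_0\to\mc S_0(B)$, natural in $B$. Consequently
\[
H_{\gl_0}(K)\cong H(\overline C/x_1\overline C,\ d+d_1),
\]
with the bigrading \eqref{grading} for $N=0$.
\end{prop}

\begin{proof}
By Lemma \ref{annihilate} the map is well defined, and it is clearly natural and surjective. If some index $i$ is missing from $(i_1,\dots,i_\ell)$, then $\eta=dx_{i+1}+\dots+dx_n$ defines an element of $\overline M_1$ with $d_1\eta=n-i$. In this case $A_0=0$ and there is nothing more to prove.

Suppose that every index occurs. We first show that $x_1^{n-1}\neq0$ in $A_1$. Put $\alpha_i=x_i-x_{i+1}$ and $\varpi_i=x_1+\dots+x_i$. The multiplication $B\to R$ factors through each $B_i$. A cycle $\sum c_l\,dx_l$ for $B_i$ satisfies $(c_i-c_{i+1})(x_i'-x_i)=0$, so $c_i-c_{i+1}$ is a multiple of $x_i-x_{i+1}'$. Thus the image $\sum c_l\,dx_l\in\Omega^1_R$ of any element of $M_1$ has $c_i-c_{i+1}\in(\alpha_i)$ for all $i$. Since
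\[
\sum_l c_lx_l=\sum_{i<n}(c_i-c_{i+1})\varpi_i+c_np_1,
\]
the ring $A_1$ surjects onto
\[
T=R/(p_1,\ \varpi_1\alpha_1,\dots,\varpi_{n-1}\alpha_{n-1}).
\]
The common zero set of these $n$ polynomials is a union of linear subspaces defined over $\Q$. The form $\sum x_l^2=\sum\varpi_i\alpha_i+p_1x_n$ vanishes on it, so it is the origin. Hence $T$ is an Artinian complete intersection. The $\alpha_i$ are coordinates on the hyperplane $p_1=0$, so the determinant formula for the socle of a complete intersection \cite[\S2.3]{BH} shows that $\varpi_1\cdots\varpi_{n-1}\neq0$ in $T$.

The product $\varpi_1\cdots\varpi_i$ is killed by $\alpha_1,\dots,\alpha_i$, so $x_1$ acts on it as $\varpi_{i+1}/(i+1)$. By induction,
\[
x_1^{n-1}=\varpi_1\cdots\varpi_{n-1}/(n-1)!\neq0\quad\text{in }T .
\]

It follows that $\mc S_0(B)$ is a nonzero ideal of $A_1$. By Lemma \ref{gorenstein} it contains the socle, which lies in degree $\ell$. Our map is therefore nonzero in degree $\ell-n+1$, that is, on the one-dimensional socle of $A_0$. So it is injective. The last assertion follows by applying the resolution of Lemma \ref{gorenstein} to each term of $F$.
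\end{proof}

\section{Knot invariants}

We return to an arbitrary color $k$.

\subsection{Derivations on bimodules}

By (F1) and Lemma \ref{rigid}, there is a graded ring automorphism $\sigma$ of $E$ such that $\rho(e)$ is homologous to $\lambda(\sigma e)$ in $\END(F)$ for all $e\in E$. The permutation $w$ also acts on $E$, and by (F2) the two automorphisms agree on $R$.

\begin{prop}\label{sigma}
We have $\sigma(D)=w(D)$ for every $D\in\Der(R)$.
\end{prop}

\begin{proof}
The derivation $D_{x^m}$ is invariant under all permutations of the $nk$ variables, so it preserves every ring of partially symmetric polynomials. The Leibniz rule therefore defines a lift of $D_{x^m}$ to every singular Bott--Samelson bimodule, as in \cite{KRWitt,QSY}. By Lemma \ref{lift} we have $\lambda(D_{x^m})=\rho(D_{x^m})$ in $\END(F)$. Thus $\sigma$ fixes $D_{x^m}$, and so does $w$.

The derivations $D_{x^m}$ with $0\leq m<nk$ are linearly independent over $R$. Indeed, a relation $\sum r_mD_{x^m}=0$ would persist on the field of rational functions in all the variables, which is algebraic over $R$. The polynomial $\sum r_mt^m$ would then have $nk$ distinct roots.

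The module $\Der(R)$ is free of rank $nk$. So for any $D$ we can write $rD=\sum r_mD_{x^m}$ with $r\neq0$. Then
\[
w(r)\sigma(D)=\sum_m w(r_m)D_{x^m}=w(r)w(D),
\]
and we may cancel $w(r)$.
\end{proof}

\subsection{Sliding along a strand}

The next proposition is the main step. It holds for links as well as for knots.

\begin{prop}\label{slide}
For each component $c$ of the closure of $\beta$, let $n_c$ be its number of strands and let $i_c$ be one of them. For every $N\geq0$ there is an isomorphism of bigraded complexes
\[
U\colon\Big(C\otimes\Bbbk,\ d+\sum_cn_c\,d_f^{(i_c)}\Big)\longrightarrow\big(C\otimes\Bbbk,\ d+d_f\big).
\]
It commutes with $R$ and with every contraction, and $U-1$ lowers the Hochschild degree.
\end{prop}

\begin{proof}
The derivations $D_f^{(i)}$ that belong to one component form a single orbit of $w$. Hence
\[
D_f-\sum_cn_cD_f^{(i_c)}=w(D)-D
\]
for some integral linear combination $D$ of the $D_f^{(i)}$. Put $D'=\sum_cn_cD_f^{(i_c)}-D$.

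By Proposition \ref{sigma}, the square-zero cycles $\alpha=\lambda(wD)$ and $\alpha'=\rho(D)$ are homologous. Let $U$ be given by Lemma \ref{conjugate}. It is even, so it commutes with the image of $\lambda$. Therefore
\[
\big(d+\lambda(D')+\lambda(wD)\big)\,U=U\,\big(d+\lambda(D')+\rho(D)\big).
\]
Now let this identity act on $C\otimes\Bbbk$. By Lemma \ref{lift}, the left factor becomes $d+d_f$, and the right factor becomes $d+\sum_cn_cd_f^{(i_c)}$. The same lemma shows that $U$ commutes with contractions.

Finally, $Z_r$ changes the degrees $(i,j,h)$ by $\big((2N-2)r,\,-r,\,-r\big)$. It therefore preserves the bidegree \eqref{grading}.
\end{proof}

\subsection{The comparison}

Two elementary lemmas handle the differential at a single point. For $1\leq b\leq k$, put
\[
g_b=\sum_{x\in\X_1}f(x)x^{b-1},\qquad A_{k,f}=(S\otimes\Bbbk)/(g_1,\dots,g_k).
\]

\begin{lem}\label{regular}
For $N\geq1$ the sequence $g_1,\dots,g_k$ is regular, and $A_{k,f}$ is free over $\Bbbk$ of rank $\binom{N+k-1}{k}$.
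\end{lem}

\begin{proof}
For $f=x^N$ the $g_b$ are $k$ consecutive power sums in $k$ variables. Suppose that they vanish at a point whose distinct nonzero coordinates are $t_1,\dots,t_s$, with multiplicities $m_1,\dots,m_s$. Then $\sum_jm_jt_j^Nt_j^{b-1}=0$ for $1\leq b\leq k$, and the Vandermonde determinant forces $s=0$.

So the $g_b$, together with the $a_j$ in the equivariant case, form a homogeneous system of parameters of a polynomial ring. This gives regularity and freeness. The rank is $\prod_b(N+b-1)/b$.
\end{proof}

\begin{lem}\label{translate}
For $k=1$ we have $\overline C\cong\Q[x_1]\otimes(\overline C/x_1\overline C)$ as complexes of $\Q[x_1]$-modules.
\end{lem}

\begin{proof}
This is well known (compare \cite{Ras}). Let $\nabla$ be the lift of $D_1=\sum_i\partial/\partial x_i$ to the terms of $F$. It kills $1\otimes1$ and $x_i\otimes1-1\otimes x_{i+1}$ in $B_i$, so it commutes with $d$. It also commutes with the differential of \eqref{koszul} and with $\theta_1$. Thus $\nabla$ acts on the complex $\overline C$. It is locally nilpotent because it lowers degree, and $[\nabla,x_1]=1$. It follows that $\overline C=\Q[x_1]\otimes\ker\nabla$.
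\end{proof}

\begin{thm}\label{main}
Let the closure of $\beta$ be a knot $K$. With the bigrading \eqref{grading}, there are isomorphisms
\begin{enumerate}
\item $H_{\gl_0}(K)\cong\overline H(K)$,
\item $H_f(\beta,1)\cong\overline H(K)\otimes\Bbbk[x]/(f)$ for $N\geq1$,
\item $H_f(\beta,k)\cong H\big(\overline C\otimes_S^{\mathbf L}A_{k,f}\big)$ for $N\geq1$ and $k\geq1$.
\end{enumerate}
In particular $H_x(\beta,k)\cong\overline H(K,k)$ for every color $k$.
\end{thm}

\begin{proof}
By Proposition \ref{slide}, the differential $d+d_f$ is conjugate to $d+n\,d_f^{(1)}$.

For the first item, take $k=1$ and $f=1$, so that $d_f^{(1)}=\theta_1$. The isomorphism $U$ commutes with $\theta_1$ and $x_1$, so it acts on $\overline C/x_1\overline C$. There it conjugates $d+d_1$ to $d+n\theta_1=d$. By Proposition \ref{resolution} and Lemma \ref{translate},
\[
H_{\gl_0}(K)\cong H(\overline C/x_1\overline C,\,d)=\overline H(K).
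\]

For the third item, note that $D_f^{(1)}(z_{1,b})=b\,g_b$. By Lemma \ref{clifford}, the conjugated complex is
\[
\Big(\Lambda[\omega_1,\dots,\omega_k]\otimes\overline C\otimes\Bbbk,\ \ d+\sum_{b=1}^knb\,g_b\,\frac{\partial}{\partial\omega_b}\Big).
\]
The scalars $nb$ are invertible. So this is the tensor product over $S$ of $\overline C$ with the Koszul complex of $g_1,\dots,g_k$. By Lemma \ref{regular}, that Koszul complex is an $S$-free resolution of $A_{k,f}$.

The second item follows from the third and Lemma \ref{translate}, since $A_{1,f}=\Bbbk[x]/(f)$. The last assertion holds because $A_{k,x}=\Q$.
\end{proof}

\begin{cor}
Let $K$ be a knot.
\begin{enumerate}
\item Its uncolored symmetric $\gl_N$ homology has dimension $N\cdot\dim\overline H(K)$ for all $N\geq1$. The equivariant theory is free over $\Bbbk$, so deforming the polynomial $f$ does not lower the dimension.
\item The spectral sequence from $\overline H(K)$ to $H_{\gl_0}(K)$ has no nonzero differentials.
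\item Up to the convention on mirror images, the Bockstein spectral sequence of \cite{BPRW} starts at $\overline H(K)$ and converges to $\widehat{\mathrm{HFK}}(K;\Q)$.
\end{enumerate}
\end{cor}

\begin{proof}
The first item is part (2) of Theorem \ref{main}. The second follows from part (1), since the first page and the limit have the same finite dimension. For the third, it is proved in \cite{BPRW} that this spectral sequence starts at $H_{\gl_0}(K)$ and converges to $\widehat{\mathrm{HFK}}(K;\Q)$.
\end{proof}

For example, the torus knot $T(3,4)$ has $\dim\overline H=11$ and $\dim\widehat{\mathrm{HFK}}=5$. Its $\gl_0$ homology therefore has dimension $11$, and all of the cancellation takes place in the Bockstein spectral sequence.

\begin{rem}
Characteristic zero is used in Proposition \ref{resolution} and in dividing by $n$, and we make no claim about other coefficients. For a link with several components, Proposition \ref{slide} concentrates the differential at one point on each component. We do not claim a tensor product formula in that case, nor for colored knots when $N\geq2$.
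\end{rem}

\end{document}
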